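\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\LH}{\mathrm{H}}
\newcommand{\LU}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\pC}{\mathbb{CP}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Id}{Id}
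\DeclareMathOperator{\End}{End}

\begin{document}

\title{Special torsion and complete \( \G_2 \)-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equidistant hypersurfaces in a \( \G_2 \)-manifold carry half-flat \( \SU(3) \)-structures. Suppose that along one such family, however small, the intrinsic torsion lies in a proper submodule of the half-flat torsion space, or has a stabiliser of dimension at least two. We prove that a complete metric with holonomy \( \G_2 \) is then covered by one of the three Bryant-Salamon metrics. No Killing fields or asymptotics are assumed, and the bound two is sharp. It follows that the uniqueness theorem of Conti and Madsen for \( \SO(3) \)-structures with invariant intrinsic torsion extends to every connected structure group except the trivial group and one circle, for which it fails. For \( \SU(2) \), this last statement assumes that the torsion is constant.
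\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The oldest complete metrics with holonomy \( \G_2 \) are the three found by Bryant and Salamon \cite{BS}, on \( \Lambda^2_-S^4 \), \( \Lambda^2_-\pC^2 \) and the spinor bundle of \( S^3 \). Infinitely many others are now known \cite{FHN}, and one would like local conditions that single out the original examples. Conti and Madsen \cite{CM} gave such a condition for the third. The tubes about its zero section carry \( \SO(3) \)-structures whose intrinsic torsion is fixed by \( \SO(3) \), and they proved that no other complete metric with holonomy \( \G_2 \) arises by evolving a structure of this kind. Their proof rests on the fact that these structures are locally homogeneous. In this paper we free the result from both the choice of group and the homogeneity.

The only torsion we use is that of the \( \SU(3) \)-structure induced on a hypersurface. It can be identified with the shape operator \( S \), and has three irreducible components: the mean curvature \( h \), a trace-free Hermitian part \( S_2 \) and an anti-Hermitian part \( S_3 \). There are two natural ways for \( S \) to be special. One of the components may vanish, or \( S \) may have a large stabiliser in \( \SU(3) \). Sorting submanifolds by the stabiliser of their second fundamental form is an idea we take from Bryant \cite{Bryant}. If the stabiliser has dimension at least two and no component vanishes, it contains \( \SU(2) \). This leaves the four cases of Table~\ref{table:cases}.

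\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
Torsion & Type & Complete metrics\\
\midrule
\( h=0 \) & minimal & none\\
\( S_3=0 \) & coupled & \( \Lambda^2_-S^4 \), \( \Lambda^2_-\pC^2 \)\\
\( S_2=0 \) & co-coupled & spinor bundle of \( S^3 \)\\
\( S_2\ne0\ne S_3 \) & fixed by \( \SU(2) \) & none\\
\bottomrule
\end{tabular}
\medskip
\caption{Equidistant families with special torsion, and the complete, simply-connected manifolds with holonomy \( \G_2 \) that contain them.}
\label{table:cases}
\end{table}

Coupled solutions of Hitchin's flow were studied by Fino and Raffero \cite{FR}, who observed that their almost complex structure does not move. Co-coupled solutions on \( S^3\times S^3 \) appear in the work of Madsen and Salamon \cite{MS}. In general these families need not be homogeneous: the twistor space of any local self-dual Einstein metric gives a coupled one. We therefore replace the singular orbit of a group action with the focal submanifold of the family, as in the theory of isoparametric hypersurfaces \cite{GT}. One of the two defining forms moves along an affine line, as it does in \cite{CM}, and the first few Taylor coefficients at the focal submanifold determine that line.

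The \( \SU(2) \) case is different, because the mean curvature need not be constant. Here the curvature identities of \( \G_2 \) produce a closed system of ordinary differential equations along each normal geodesic. Together with completeness, this system forces the holonomy to reduce.

The outcome is Theorem~\ref{thm:main}. \emph{If a complete manifold with restricted holonomy \( \G_2 \) has an open subset foliated by equidistant hypersurfaces, and at each point their torsion has a vanishing component or a stabiliser of dimension at least two, then its universal cover is one of the three Bryant-Salamon manifolds.} When the whole intrinsic torsion of a reduction to \( \LH\subset\SU(3) \) is invariant, one hypersurface is enough (Corollary~\ref{cor:invariant}). This holds for every connected \( \LH \) other than the trivial group and the circle \( \{\diag(z,z^{-1},1)\} \), with constant torsion assumed when \( \LH=\SU(2) \). The case \( \LH=\SO(3) \) is \cite[Theorem 4.11]{CM}. The two excluded groups are true exceptions, and we do not classify the metrics they give.

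The other uniqueness results known to us start from global information. Cleyton and Swann \cite{CS} and Foscolo, Haskins and Nordstr\"om \cite{FHN} assume a cohomogeneity one action of a compact simple group or of \( \SU(2)^2\times\LU(1) \). Karigiannis and Lotay \cite{KL} prescribe a conical end, and \cite{FHN2} prescribes a locally conical one. Here completeness is the only global assumption.

\section{The hypersurfaces: torsion and focal sets}
\label{sec:hyp}

Throughout, \( N \) is a connected, complete seven-manifold with a torsion-free \( \G_2 \)-structure \( \varphi \). Its metric is Ricci-flat, hence real analytic \cite[Theorem 5.26]{Besse}. We call \( N \) \emph{irreducible} if its restricted holonomy group is \( \G_2 \), and \emph{reducible} otherwise. By analyticity, this can be tested on any open subset. We write \( \ip{X\times Y}{Z}=\varphi(X,Y,Z) \) and \( R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]} \). As the curvature lies in \( S^2(\mathfrak g_2) \), we have
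\begin{equation}
\label{eq:g2curv}
\sum_{i=1}^7R(f_i,v\times f_i)=0
\end{equation}
for every vector \( v \) and every orthonormal basis \( f_i \).

The Bryant-Salamon metrics \cite{BS} live on a vector bundle over a base \( \Sigma \) of dimension \( n \). Either \( \Sigma \) is \( S^4 \) or \( \pC^2 \) and the bundle is \( \Lambda^2_- \), or \( \Sigma=S^3 \) and the bundle is the spinor bundle. If \( v \) is the fibre coordinate and \( Dv \) its covariant differential, the metric is
\begin{equation}
\label{eq:BS}
w^{2/n}g_\Sigma+w^{2/n-1}|Dv|^2,\qquad w=1+c|v|^2,
\end{equation}
where \( c>0 \) is fixed by \( \Ric_\Sigma=\tfrac{2c}n(7-n)g_\Sigma \).

\subsection{Equidistant families}

Let \( M\subset N \) be a smooth, connected hypersurface with unit normal \( \nu \), and put \( \Phi_t(x)=\exp_x(t\nu) \) for \( t\in\bR \). If \( M \) is small, the hypersurfaces \( \Phi_t(M) \) with \( t \) near zero foliate an open set \( U \). We call this an \emph{equidistant family}. We shall freely shrink \( U \) and move the origin of \( t \).

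Extend \( \nu \) as \( \partial_t \), and set \( S=\nabla\nu \), \( h=\tr S \) and \( R_\nu=R(\cdot,\nu)\nu \). After parallel transport along a normal geodesic, \( d\Phi_t \) becomes an endomorphism \( \cY(t) \) of \( T_xM \), and
\begin{equation}
\label{eq:riccati}
\cY''=-R_\nu\cY,\quad S=\cY'\cY^{-1},\quad S'+S^2+R_\nu=0,\quad h'=-|S|^2.
\end{equation}
Completeness makes \( \cY \), and the components of \( R \) in a parallel frame, analytic functions on the whole real line. An analytic identity that holds for small \( t \) therefore holds for all \( t \).

On \( M\times\bR \), write \( \Phi^*\varphi=dt\wedge\sigma_t+\gamma_t \) and \( \Phi^*{*\varphi}=\tfrac12\sigma_t^2+\hat\gamma_t\wedge dt \). Where \( \cY \) is invertible, these forms define an \( \SU(3) \)-structure with almost complex structure \( J=\nu\times{} \), complex volume form \( \gamma+i\hat\gamma \) and metric \( g_t=\Phi_t^*g \). For all \( t \) they satisfy Hitchin's equations \cite{Hitchin}:
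\begin{equation}
\label{eq:hitchin}
d\gamma=0,\quad d\sigma^2=0,\quad \gamma'=d\sigma,\quad (\sigma^2)'=-2d\hat\gamma.
\end{equation}
Since \( \varphi \) is parallel, each form is the pull-back by \( \cY(t) \) of its initial value, and its \( t \)-derivative is given by \( S \) acting as a derivation. In this way \eqref{eq:hitchin} identifies \( S \) with the intrinsic torsion. We split
\[ S=\tfrac16h\Id+S_2+S_3, \]
where \( S_2 \) is trace-free and commutes with \( J \), and \( S_3 \) anticommutes with \( J \). The summands are the components \( W_1^- \), \( W_2^- \) and \( W_3 \) of \cite{ChS}. The structure is \emph{coupled} if \( S_3=0 \) and \emph{co-coupled} if \( S_2=0 \).

\begin{lemma}
\label{lem:cmc}
In a coupled or co-coupled family, \( h \) is constant on each hypersurface. In the co-coupled case, \( \sigma'=\tfrac13h\sigma \).
\end{lemma}

\begin{proof}
If \( S_3=0 \), then \( d\sigma=\gamma'=\tfrac12h\gamma \), so \( dh\wedge\gamma=0 \). In general \( \sigma'=\ip{(JS+SJ)\,\cdot}{\cdot} \). If \( S_2=0 \), this is \( \tfrac13h\sigma \). Then \( d\hat\gamma=-\tfrac13h\sigma^2 \), so \( dh\wedge\sigma^2=0 \). In both cases \( dh=0 \).
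\end{proof}

Only one kind of symmetric torsion escapes these two classes.

\begin{lemma}
\label{lem:stab}
Suppose that the stabiliser of \( S \) in \( \SU(3) \) has dimension at least two, and that \( S_2 \) and \( S_3 \) are non-zero. Then \( S \) acts as a scalar on a complex two-plane.
\end{lemma}

\begin{proof}
The stabiliser contains a maximal torus, a copy of \( \SO(3) \) or a copy of \( \SU(2) \). In the first case \( S \) commutes with \( J \). In the second it is given by a symmetric \( 2\times2 \) matrix acting on \( \bR^3\oplus J\bR^3 \), so \( S_2=0 \). In the third it preserves the splitting \( \bC\oplus\bC^2 \) and is scalar on \( \bC^2 \).
\end{proof}

\subsection{Focal submanifolds}

Constant mean curvature turns the hypersurfaces into pieces of tubes.

\begin{lemma}
\label{lem:focal}
Suppose that \( h \) is constant on each hypersurface and \( S\not\equiv0 \). Then \( \det\cY \) depends only on \( t \) and has a zero \( t_0 \), of order \( k \), say. After shrinking \( M \), the map \( \Phi_{t_0} \) is a submersion onto a submanifold \( \Sigma \) of dimension \( n=6-k \), and the value of \( \nu \) at time \( t_0 \) identifies \( M \) with an open subset of the unit normal bundle of \( \Sigma \).
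\end{lemma}

\begin{proof}
The first claim follows from \( (\log\det\cY)'=h \). If there were no zero, \( h \) would satisfy \( h'=-|S|^2\leqslant-h^2/6 \) on all of \( \bR \), which forces \( S=0 \).

As \( \cY^T\cY' \) is symmetric, \( \cY'(t_0) \) maps \( \ker\cY(t_0) \) injectively to the orthogonal complement of the image of \( \cY(t_0) \). Hence \( k=\dim\ker\cY(t_0) \), and \( \Phi_{t_0} \) has constant rank. The map to the unit normal bundle is an immersion because \( \cY \) and \( \cY' \) have no common kernel, and the dimensions agree.
\end{proof}

In this situation we may move the origin of \( t \) to \( \Sigma \). The normal connection identifies the tangent space of \( M \) at \( \nu \) with \( \nu^\perp=T\Sigma\oplus\mathcal V \), where \( \mathcal V=N\Sigma\cap\nu^\perp \). Let \( g_*,\sigma_*,\gamma_*,\hat\gamma_* \) be the tensors on \( M \) that come from the \( \SU(3) \)-structure of \( \nu^\perp \). Then \( \sigma_t=\cY^*\sigma_* \), and so on, where now
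\begin{equation}
\label{eq:expansion}
\cY X=X+tA_\nu X-\tfrac12t^2R_\nu X+O(t^3),\qquad \cY V=tV+O(t^3)
\end{equation}
for \( X\in T\Sigma \) and \( V\in\mathcal V \). Here \( A_\nu \) is the shape operator of \( \Sigma \). The determinant of \( \cY \) still depends only on \( t \), and has leading term \( t^k \). The unit normal spheres are connected, so an analytic condition on \( \nu \) that holds on \( M \) holds for all unit normals of \( \Sigma \).

\begin{lemma}
\label{lem:point}
If \( n=0 \) and the principal curvatures are constant on each hypersurface, then \( S \) is scalar and \( N \) is flat.
\end{lemma}

\begin{proof}
By analyticity, the principal curvatures are constant on the whole of each small geodesic sphere about the point \( \Sigma \). The eigenspaces of \( S \) then split \( TS^6 \). This bundle has non-zero Euler class, whereas a subbundle of rank between one and five is orientable with zero Euler class. So \( S \) is scalar. By \eqref{eq:riccati} so is \( R_\nu \), which then vanishes because it is trace-free. Thus \( \cY=t\Id \), and the metric is flat.
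\end{proof}

The next lemma recognises the Bryant-Salamon metrics from a small piece of a tube. We denote by \( R^\perp \) the curvature of the normal bundle.

\begin{lemma}
\label{lem:recognise}
Let \( \Sigma \) be coassociative or associative. Suppose that there are real constants \( b,c \) with the following properties.
\begin{enumerate}
\item[(i)] For small \( t>0 \), the metric \( dt^2+g_t \) is given by \eqref{eq:BS} with \( v=\rho(t)\nu \), where \( \rho=t+O(t^2) \).
\item[(ii)] \( R^\perp(X,Y)\nu=b\,(X\times Y)\times\nu \) for all \( X,Y\in T\Sigma \) and \( \nu\in N\Sigma \).
\end{enumerate}
Then \( c\geqslant0 \). If \( c=0 \), then \( N \) is reducible, and flat when \( n=3 \). If \( c>0 \), its universal cover is a Bryant-Salamon manifold with \( n \)-dimensional base.
\end{lemma}

\begin{proof}
Comparing (i) with \eqref{eq:expansion} gives \( A_\nu=0 \) and \( \ip{R_\nu X}{X}=-\tfrac{2c}n|X|^2 \). So \( \Sigma \) is totally geodesic and, as \( N \) is Ricci-flat, \( \Ric_\Sigma=\tfrac{2c}n(7-n)g_\Sigma \).

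For \( n=4 \), the map \( v\mapsto(v\hook\varphi)|_\Sigma \) identifies \( N\Sigma \) with \( \Lambda^2_-\Sigma \), preserving connections \cite{McLean}. Condition (ii) says that the curvature of this bundle is a multiple of the tautological two-form. Thus \( \Sigma \) is self-dual and Einstein, and \( b \) is proportional to its scalar curvature. For \( n=3 \), the base has constant curvature, and the cross product makes \( N\Sigma \) a twisted spinor bundle \cite{McLean}. By (ii) its curvature acts by Clifford multiplication, so the twisting bundle is flat. In both cases, \( c=0 \) makes \( N\Sigma \) flat and the metric a local product \( \Sigma\times\bR^{7-n} \).

Suppose \( c<0 \). Since \( dt=w^{1/n-1/2}d\rho \), the function \( w \) tends to zero in finite time, and (i) remains valid until then by analyticity. The Jacobi fields \( \cY V \) have length \( \rho w^{1/n-1/2}|V| \), which tends to infinity. This contradicts completeness.

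Suppose \( c>0 \). By a theorem of Hermann \cite{Hermann}, \( \Sigma \) extends to a complete, immersed, totally geodesic submanifold if the parallel translates of a tangent space along once-broken tangential geodesics are curvature invariant. This holds for short geodesics, hence for all by analyticity. The universal cover of the extension is analytic, so it is Einstein with positive scalar curvature, and self-dual if \( n=4 \). It is therefore a round \( S^3 \) or, by the theorem of Hitchin and Friedrich-Kurke \cite[Theorem 13.30]{Besse}, the standard \( S^4 \) or \( \pC^2 \). By (i), an open subset of \( N \) is now isometric to an open subset of a Bryant-Salamon manifold. Complete, simply-connected analytic manifolds with isometric open subsets are isometric \cite[Corollary VI.6.4]{KN}.
\end{proof}

\section{Special torsion classes}
\label{sec:classes}

In this section we make no assumption on the stabiliser of the torsion.

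\subsection{Coupled structures}

When \( S_3=0 \) the almost complex structure is fixed \cite{FR}, and \( \sigma^2 \) moves along a line.

\begin{proposition}
\label{prop:coupled}
If \( N \) is irreducible and contains a coupled equidistant family, then its universal cover is the Bryant-Salamon manifold \( \Lambda^2_-S^4 \) or \( \Lambda^2_-\pC^2 \).
\end{proposition}

\begin{proof}
As \( \nu \) is not parallel, Lemmas~\ref{lem:cmc} and~\ref{lem:focal} apply. Because \( \cY'=S\cY \), the map \( \cY \) commutes with \( J \). This remains true when we move the origin to \( \Sigma \), since the new identification of \( TM \) with \( \nu^\perp \) is built from \( \cY(t_0) \) and \( \cY'(t_0) \).

In particular \( n \) is even and \( \nu\times T\Sigma\subset T\Sigma \) for every normal \( \nu \). For non-zero \( X\in T\Sigma \), the map \( \nu\mapsto\nu\times X \) embeds \( N\Sigma \) in \( T\Sigma\cap X^\perp \). Hence \( n=0 \) or \( n=4 \). In the second case \( N\Sigma \) is closed under the cross product, so \( \Sigma \) is coassociative.

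Let \( p=\det_{\bC}\cY \). It satisfies \( p'=\tfrac12hp \) and has leading term \( t^{k/2} \), so it is real and depends only on \( t \). Put \( u=\int_0^tp \). By \eqref{eq:hitchin},
\[ \gamma_t+i\hat\gamma_t=p\,(\gamma_*+i\hat\gamma_*),\qquad \sigma_t^2=\sigma_0^2-2u\,d\hat\gamma_*. \]
Let \( G=\cY^T\cY \) be the Hermitian \( 3\times3 \) matrix of \( g_t \) with respect to \( g_* \). The \( (2,2) \)-form \( \tfrac12\sigma_t^2 \) is represented by the adjugate of \( G \), so
\[ \adj G(t)=\adj G(0)+u(t)Q \]
with \( Q \) independent of \( t \). If \( n=0 \), then \( G=t^2(\Id+O(t)) \), so \( Q \) and \( G \) are scalar. As \( \det G=p^2 \), Lemma~\ref{lem:point} shows that \( N \) is flat, which is excluded.

Thus \( n=4 \) and \( u=\tfrac12t^2+O(t^3) \). With respect to \( T\Sigma\oplus\mathcal V \), the expansion \eqref{eq:expansion} gives
\[
G=\begin{pmatrix}\Id+O(t)&O(t^3)\\O(t^3)&t^2+O(t^4)\end{pmatrix},\qquad
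\adj G=\begin{pmatrix}t^2\Id+O(t^3)&O(t^3)\\O(t^3)&1+O(t)\end{pmatrix}.
\]
So \( Q=\diag(2,2,2c) \) for a function \( c \) on \( M \). With \( \rho^2=2u \) and \( w=1+c\rho^2 \), we get \( \adj G=\diag(\rho^2,\rho^2,w) \), that is,
\[ G=\diag(w^{1/2},w^{1/2},\rho^2w^{-1/2}). \]
Now \( p^2=\det G=\rho^2w^{1/2} \) shows that \( c \) is constant. Since \( p=\rho\rho' \), it also gives \( dt^2=w^{-1/2}d\rho^2 \). This is condition (i) of Lemma~\ref{lem:recognise}.

Split \( \sigma_*=\sigma_T+\sigma_V \) into its horizontal and vertical parts. Then \( \sigma_t=w^{1/2}\sigma_T+\rho^2w^{-1/2}\sigma_V \), and \( d\sigma_t=p'\gamma_* \) for all \( t \). Hence \( d\sigma_V=b\gamma_* \) for a constant \( b \). The bracket of the horizontal lifts of \( X \) and \( Y \) has vertical part \( -R^\perp(X,Y)\nu \). Evaluating on \( X,Y \) and \( V\in\mathcal V \), we find
\[ \ip{\nu\times R^\perp(X,Y)\nu}{V}=b\ip{X\times Y}{V}. \]
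Write \( R^\perp(X,Y)\nu=K\times\nu \) with \( K\in N\Sigma \) independent of \( \nu \). The last equation says that \( K-b\,X\times Y \) is a multiple of every unit normal \( \nu \), so it vanishes. This is condition (ii), and Lemma~\ref{lem:recognise} applies.
\end{proof}

\subsection{Co-coupled structures}

When \( S_2=0 \) the roles of the two forms are exchanged: \( \sigma \) is fixed up to scale and \( \gamma \) moves along a line.

\begin{proposition}
\label{prop:cocoupled}
Suppose that \( N \) contains a co-coupled equidistant family with \( S\not\equiv0 \). Then \( N \) is flat, or its universal cover is the Bryant-Salamon spinor bundle of \( S^3 \).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cmc}, \( \sigma_t \) is an analytic function of \( t \) times a fixed form, and \( \det\cY \) is the cube of that function. So in Lemma~\ref{lem:focal} we have \( k\in\{3,6\} \) and \( \sigma_{t_0}=0 \). If \( k=3 \), this says that \( \ip{X\times Y}{\nu}=0 \) for all tangent \( X,Y \) and normal \( \nu \), so \( \Sigma \) is associative.

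Move the origin to \( \Sigma \). By \eqref{eq:expansion}, the leading term of \( \sigma_t \) is \( t\sigma_* \) if \( n=3 \) and \( t^2\sigma_* \) if \( n=0 \). Consequently
\begin{equation}
\label{eq:line}
\sigma_t=a(t)\sigma_*,\qquad \gamma_t=\gamma_0+u(t)\,d\sigma_*,\qquad u=\int_0^ta.
\end{equation}
If \( n=0 \), then \( \gamma_t=t^3\gamma_*+O(t^4) \), so \( \gamma_t \) is a multiple of \( \gamma_* \). Hence \( g_t=a(t)g_* \) for small \( t>0 \), and \( N \) is flat by Lemma~\ref{lem:point}.

Let \( n=3 \), so that \( \mathcal V=J\,T\Sigma \). For \( X\in T\Sigma \) and \( V\in\mathcal V \),
\[ \sigma_t(X,V)=t\sigma_*(X,V)+t^2\sigma_*(A_\nu X,V)+O(t^3). \]
By \eqref{eq:line}, \( A_\nu \) is scalar. Associative submanifolds are minimal, so \( A_\nu=0 \).

Choose an orthonormal frame \( e_j \) of \( \Sigma \) with \( e_1\times e_2=e_3 \), and let \( e^j,\eta^j \) be the coframe of \( M \) dual to \( e_j,Je_j \). Then \( \sigma_*=\sum e^j\wedge\eta^j \) and \( \gamma_*+i\hat\gamma_*=\bigwedge_j(e^j+i\eta^j) \). Below, sums over \( i,j,l \) are cyclic. Setting \( c=-\tfrac12\sum\ip{R_\nu e_j}{e_j} \), we obtain from \eqref{eq:expansion}
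\[ \gamma_t=(1+ct^2)e^{123}-t^2\sum e^i\wedge\eta^{jl}+O(t^3). \]
As \( u=\tfrac12t^2+O(t^3) \), this determines \( d\sigma_* \). With \( \rho^2=2u \) and \( w=1+c\rho^2 \), equation \eqref{eq:line} becomes
\[ \gamma_t=we^{123}-\rho^2\sum e^i\wedge\eta^{jl}=\operatorname{Re}\bigwedge_j\bigl(w^{1/3}e^j+i\rho w^{-1/6}\eta^j\bigr). \]
The forms \( \sigma_t \) and \( \gamma_t \) define the same volume, so \( a=\rho w^{1/6} \). Thus \( c \) is constant, and \( a=\rho\rho' \) gives \( dt^2=w^{-1/3}d\rho^2 \). The coframe \( w^{1/3}e^j \), \( \rho w^{-1/6}\eta^j \) is orthonormal for \( g_t \), and condition (i) of Lemma~\ref{lem:recognise} follows.

Finally,
\[ \hat\gamma_t=\rho w^{1/2}\sum e^{ij}\wedge\eta^l-\rho^3w^{-1/2}\eta^{123},\qquad d\hat\gamma_t=-aa'\sigma_*^2. \]
The two coefficients in \( \hat\gamma_t \) are linearly independent functions of \( t \), so \( d\eta^{123}=\tfrac12b\,\sigma_*^2=-b\sum e^{ij}\wedge\eta^{ij} \) for a constant \( b \). On the other hand, for vertical \( V,V' \),
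\[ d\eta^{123}(e_i,e_j,V,V')=\eta^{123}(R^\perp(e_i,e_j)\nu,V,V'). \]
Hence \( R^\perp(e_i,e_j)\nu=-bJe_l=b\,(e_i\times e_j)\times\nu \), which is condition (ii).
\end{proof}

\section{Torsion fixed by \( \SU(2) \)}
\label{sec:su2}

We turn to the case left open by Lemma~\ref{lem:stab}. The whole section is devoted to the following result.

\begin{proposition}
\label{prop:su2}
Suppose that, at each point of an equidistant family, \( S \) is scalar on a complex two-plane and \( S_2 \) and \( S_3 \) are non-zero. Then \( N \) is reducible.
\end{proposition}

\subsection{The structure equations}

Write \( \nu^\perp=L\oplus E \), where \( S=\lambda\Id \) on the complex two-plane \( E \). The splitting is smooth, because \( L \) is the image of \( S_3 \). Let \( \kappa_1,\kappa_2 \) be the eigenvalues of \( S \) on \( L \), and put \( \mu_j=\kappa_j-\lambda \). The conditions \( S_2\ne0\ne S_3 \) read
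\begin{equation}
\label{eq:generic}
\mu_1\ne\pm\mu_2.
\end{equation}
Put \( e_0=\nu \), and choose unit eigenvectors \( e_1 \) and \( e_2=e_0\times e_1 \) in \( L \). These three vectors span an associative distribution \( F=E^\perp \). We take \( a\in\{0,1,2\} \) and \( j\in\{1,2\} \), and \( X,Y \) denote sections of \( E \). The maps \( I_aX=X\times e_a \) are complex structures on \( E \) with \( I_0I_1=I_2 \).

Let \( P_a\colon TU\to E \) be the \( E \)-component of \( \nabla e_a \), and \( B_a \) its restriction to \( E \). Then \( P_0 \) is \( \lambda \) times the projection to \( E \), and differentiating \( e_0\times e_1=e_2 \) gives
\begin{equation}
\label{eq:IP}
I_0P_0+I_1P_1+I_2P_2=0.
\end{equation}
We also write \( \lambda_a=e_a(\lambda) \) and \( \mu_0=-\lambda \), so that \( S=\lambda\Id+\sum\mu_ae^a\otimes e_a \) on \( TU \).

\begin{lemma}
\label{lem:first}
The function \( \lambda \) is constant along \( E \), \( P_ae_0=0 \) and \( \mu_1P_1e_2=\mu_2P_2e_1 \). Moreover, there are functions \( b_j,z_j \) such that
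\begin{gather}
B_0=\lambda,\quad B_1=z_1+z_2I_0-b_1I_2,\quad B_2=z_2-z_1I_0+b_2I_1,\label{eq:B}\\
b_1+b_2=\lambda,\quad \lambda_j=(\mu_1+\mu_2)z_j,\quad \lambda_0+\lambda^2=\mu_1b_1+\mu_2b_2.\label{eq:lambda}
\end{gather}
\end{lemma}

\begin{proof}
For any vectors \( Z,Z' \) we have \( R(Z,Z')\nu=(\nabla_ZS)Z'-(\nabla_{Z'}S)Z \). As \( S \) is symmetric, \eqref{eq:g2curv} gives \( \sum_if_i\times(\nabla_{f_i}S)X=0 \). Now
\begin{equation}
\label{eq:nablaS}
(\nabla_ZS)X=Z(\lambda)X+\sum_a\mu_a\ip{P_aZ}{X}e_a,
\end{equation}
and therefore
\[ \nabla\lambda\times X+\sum_a\mu_a(P_a^TX)\times e_a=0. \]

Let \( \Xi \) be the \( E \)-component of \( \nabla\lambda \). The \( F \)-component of this identity reads
\[ I_2\Xi=\mu_1P_1e_0,\quad I_1\Xi=-\mu_2P_2e_0,\quad I_0\Xi=\mu_2P_2e_1-\mu_1P_1e_2. \]
By \eqref{eq:IP}, the vector \( Z=I_1P_1e_0 \) equals \( -I_2P_2e_0 \). The first two equations give \( I_0\Xi=\mu_1Z=-\mu_2Z \). So \( Z=\Xi=0 \) by \eqref{eq:generic}, which proves the first sentence.

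The \( E \)-component, after transposition, is \( \sum\lambda_aI_a=\sum\mu_aB_aI_a \). By \eqref{eq:IP} there is \( \zeta\in\End(E) \) with \( I_1B_1=-\tfrac12\lambda I_0+\zeta \) and \( I_2B_2=-\tfrac12\lambda I_0-\zeta \). The equation becomes
\[ \sum_a\lambda_aI_a=\bigl(\tfrac12\lambda(\mu_1+\mu_2)-\lambda^2\bigr)I_0-\mu_1I_1\zeta I_1+\mu_2I_2\zeta I_2. \]
Let \( \mathbb H' \) be the commutant of the \( I_a \), so that \( \End(E)=\mathbb H'\oplus I_0\mathbb H'\oplus I_1\mathbb H'\oplus I_2\mathbb H' \). On these summands the map \( \zeta\mapsto-\mu_1I_1\zeta I_1+\mu_2I_2\zeta I_2 \) is multiplication by
\[ \mu_1-\mu_2,\quad \mu_2-\mu_1,\quad \mu_1+\mu_2,\quad -\mu_1-\mu_2, \]
respectively. None of these vanishes, so \( \zeta=\zeta_0I_0+z_1I_1-z_2I_2 \) with real coefficients. Setting \( b_1=\tfrac12\lambda-\zeta_0 \) and \( b_2=\tfrac12\lambda+\zeta_0 \) gives \eqref{eq:B} and \eqref{eq:lambda}.
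\end{proof}

We shall often use the formula
\begin{equation}
\label{eq:bracket}
de^j(X,Y)=-\ip{[X,Y]}{e_j}=\ip{(B_j-B_j^T)X}{Y}.
\end{equation}
With \eqref{eq:B}, it shows that \( e_j\in E+[E,E] \) wherever \( b_j\ne0 \). It also leads to a closed system along each normal geodesic.

\begin{lemma}
\label{lem:ode}
The vectors \( e_j \) are parallel along the normal geodesics, and
\begin{equation}
\label{eq:jacobi}
R_\nu e_j=4\mu_jb_je_j,\qquad R_\nu X=-(\mu_1b_1+\mu_2b_2)X.
\end{equation}
Thus \( \cY=\diag(y_1,y_2,f\Id_E) \), where \( y_j(0)=f(0)=1 \) and \( f \) is constant along \( E \). The function \( f^2z_1/y_2 \) is independent of \( t \). The functions \( p_j=f^2b_j \) equal \( b_j(0)y_j \), and satisfy
\begin{equation}
\label{eq:ode}
ff'=p_1+p_2,\qquad p_j'=c_j-2p_j^2/f^2
\end{equation}
for some functions \( c_j \) on \( M \).
\end{lemma}

\begin{proof}
By \eqref{eq:nablaS},
\begin{equation}
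\label{eq:RXY}
R(X,Y)\nu=\sum_j\mu_j\ip{(B_j-B_j^T)X}{Y}e_j.
\end{equation}
If \( X_\alpha \) is an orthonormal basis of \( E \), then \eqref{eq:g2curv} with \( v=e_2 \) gives \( 2R(e_0,e_1)=\sum R(X_\alpha,I_2X_\alpha) \), and similarly for cyclic permutations. Applying this to \( \nu \) yields \( R_\nu e_j=4\mu_jb_je_j \). The distribution \( E \) is parallel along \( \nu \), since \( P_ae_0=0 \). The Riccati equation and \eqref{eq:lambda} then give \( R_\nu \) on \( E \). They also give \( 0=\ip{S'e_1}{e_2}=(\kappa_1-\kappa_2)\ip{\nabla_\nu e_1}{e_2} \), so the \( e_j \) are parallel. Hence \( \cY \) is diagonal, with \( y_j'/y_j=\kappa_j \) and \( f'/f=\lambda \).

On \( M \), the distribution \( E \) and the maps \( I_a \) do not depend on \( t \). The metric on \( E \) scales by \( f^2 \), and \( e^j=y_j\varepsilon^j \) for fixed one-forms \( \varepsilon^j \). By \eqref{eq:bracket}, \( f^2(B_j-B_j^T)/y_j \) is independent of \( t \). This proves the claims about \( z_1 \) and \( p_j \). The first equation in \eqref{eq:ode} is \( b_1+b_2=\lambda \). The second follows by integrating
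\[ p_j''=-4\mu_jb_jp_j=-4\mu_jp_j^2/f^2=-2(p_j^2/f^2)'. \qedhere \]
\end{proof}

\subsection{Consequences of completeness}

We first show that \( E \) cannot generate the tangent bundle of the hypersurfaces.

\begin{lemma}
\label{lem:ranktwo}
The product \( b_1b_2 \) vanishes identically.
\end{lemma}

\begin{proof}
Suppose that \( b_1b_2\ne0 \) on \( U \). Then \( E+[E,E]=TM \), so \( f \) depends only on \( t \). Put \( q=f^2(p_1-p_2) \) and \( m=c_1+c_2 \). From \eqref{eq:ode},
\begin{equation}
\label{eq:q}
q'=(c_1-c_2)f^2,\qquad q^2=(m-2(f')^2-ff'')f^6.
\end{equation}
At each point of \( M \), therefore, \( q \) is a polynomial of degree at most one in \( \xi=\int_0^tf^2 \).

We claim that \( m \) is constant. If not, take three points at which its values are distinct. The corresponding functions \( q^2 \) differ by non-zero multiples of \( f^6 \). They are thus three collinear points on the cone of quadratic polynomials in \( \xi \) with zero discriminant. The line through them lies in this cone, so it passes through the origin. Hence \( q=Cf^3 \) at one of the points, with \( C\ne0 \) a constant. There \eqref{eq:q} makes \( f' \) constant, so \( p_1 \) and \( p_2 \) are constant multiples of \( f \). This gives \( \mu_1=\mu_2=0 \), contradicting \eqref{eq:generic}.

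It follows that \( q^2 \), and with it the pair \( \{p_1,p_2\} \), depends only on \( t \). As \( \kappa_j=p_j'/p_j \), the principal curvatures are constant on each hypersurface. Let \( t_0 \) and \( \Sigma \) be given by Lemma~\ref{lem:focal}. If \( f(t_0)=0 \), then \eqref{eq:ode} forces \( p_1(t_0)=p_2(t_0)=0 \). In that case \( \Sigma \) is a point, and Lemma~\ref{lem:point} contradicts \eqref{eq:generic}. So \( f(t_0)\ne0 \) and \( E\subset T\Sigma \).

The eigenvalues of \( A_\nu \) are those principal curvatures that stay finite at \( t_0 \), so they do not depend on the unit normal \( \nu \). As \( A_{-\nu}=-A_\nu \), the spectrum is symmetric about zero. The eigenvalue \( \lambda(t_0) \) has multiplicity at least four and \( n\leqslant5 \), so \( \lambda(t_0)=0 \). Thus \( p_1+p_2=0 \) at \( t_0 \). One of the \( p_j \) vanishes there, so both do, and \( N\Sigma=F \).

At \( t_0 \), the eigenvalues of \( R_\nu \) on \( L \) are
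\[ 4\mu_jb_j=4(p_j'-\lambda p_j)/f^2=4c_j/f^2, \]
and their sum does not depend on \( \nu \). So the restriction of \( R \) to the three-dimensional space \( N\Sigma \) is an Einstein curvature tensor. It therefore has constant sectional curvature, which means \( c_1=c_2 \). Now \( p_1 \) and \( p_2 \) solve the same initial value problem at \( t_0 \). Hence \( \kappa_1=\kappa_2 \), a contradiction.
\end{proof}

After shrinking \( U \) and relabelling, we may assume that \( b_1=0 \) and \( b_2=\lambda \). By \eqref{eq:jacobi}, the size of \( R_\nu \) is then measured by \( \lambda\mu_2 \).

\begin{lemma}
\label{lem:rankone}
If \( \lambda\mu_2 \) is nowhere zero, then \( U \) carries a non-zero parallel vector field.
\end{lemma}

\begin{proof}
Here \( ff'=\lambda(0)y_2 \), and \eqref{eq:ode} gives \( ff''=c_2-3(f')^2 \). Hence \( f^7f'' \) is independent of \( t \), and it is non-zero because \( f''=\lambda\mu_2f \). So \( f \) is positive on \( \bR \) and \( f'' \) has constant sign. A positive function on \( \bR \) is not strictly concave, so \( f''>0 \). Moreover, \( f'' \) is bounded away from zero wherever \( f \) is bounded. Therefore \( f' \) has a zero \( t_0 \), at which \( y_2=0 \) and \( f\ne0 \).

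Let \( \omega=\ip{I_0\,\cdot}{\cdot} \) on \( E \) at \( t=0 \), extended by zero on \( L \). Then \( \sigma_t=y_1y_2\varepsilon^{12}-f^2\omega \). Evaluate \( d\sigma_t^2=0 \) on the frame \( e_1,e_2 \) at \( t=0 \) and on \( X_1,X_2,X_3\in E \). As \( f \) and \( y_2 \) are constant along \( E \), the result is \( -f^4\omega^2([e_1,e_2],X_1,X_2,X_3) \) plus a multiple of \( y_2 \). Setting \( t=t_0 \), we see that the \( E \)-component \( P_2e_1-P_1e_2 \) of \( [e_1,e_2] \) vanishes. The origin of \( t \) was arbitrary, so this holds throughout \( U \). Lemma~\ref{lem:first}, \eqref{eq:generic} and \eqref{eq:IP} now imply that each \( P_a \) vanishes on \( F \).

Put \( \vartheta(X)=\ip{\nabla_Xe_1}{e_2} \). We have just shown that
\[ de^1(X,e_2)=\vartheta(X)=-de^2(X,e_1),\qquad de^j(X,e_j)=0. \]
Substitute \( e^j=y_j\varepsilon^j \), with \( X \) a fixed vector in \( E\subset TM \). The first pair of equations makes \( \vartheta(X) \) a constant multiple of both \( y_1/y_2 \) and \( y_2/y_1 \), so \( \vartheta=0 \). The second shows that \( y_j \), and hence \( \mu_j \), is constant along \( E \). It follows that \( \nabla_Xe_a=B_aX \) and \( [X,e_a]\in E \). So \( \lambda_1 \) is constant along \( E \), and by \eqref{eq:lambda} so is \( z_1 \). Since \( e_2\in E+[E,E] \), we also have \( \lambda_2=0 \), that is, \( z_2=0 \).

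With \( r=(\lambda^2+z_1^2)^{1/2} \), define
\[ \tilde e_0=(\lambda e_0+z_1e_1)/r,\qquad \tilde e_1=(\lambda e_1-z_1e_0)/r,\qquad \tilde e_2=e_2, \]
and let \( \tilde I_a \) be the corresponding complex structures. Then \eqref{eq:B} gives
\[ \nabla_X\tilde e_0=rX,\qquad \nabla_X\tilde e_1=0,\qquad \nabla_X\tilde e_2=r\tilde I_1X. \]
By Lemma~\ref{lem:ode}, \( z_1/\lambda \) is independent of \( t \), so \( \nabla_\nu\tilde e_1=0 \).

Write \( \nabla_{\tilde e_a}\tilde e_1=\alpha_a\tilde e_0+\beta_a\tilde e_2 \). Then \( R(X,\tilde e_a)\tilde e_1=\nabla_X\nabla_{\tilde e_a}\tilde e_1 \) has \( E \)-component \( r(\alpha_a+\beta_a\tilde I_1)X \). Equation \eqref{eq:g2curv} with \( v=X \) says that \( \sum R(\tilde e_a,\tilde I_aX)=0 \). Hence \( \sum(\alpha_a+\beta_a\tilde I_1)\tilde I_a=0 \), which means
\[ \alpha_1=\beta_1=0,\qquad \alpha_2=\beta_0,\qquad \beta_2=-\alpha_0. \]
Since \( r\nu=\lambda\tilde e_0-z_1\tilde e_1 \) and \( \lambda\ne0 \), the equation \( \nabla_\nu\tilde e_1=0 \) gives \( \alpha_0=\beta_0=0 \). So \( \tilde e_1 \) is parallel.
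\end{proof}

In the remaining case, completeness rules out almost all of the curvature.

\begin{lemma}
\label{lem:null}
If \( \lambda\mu_2 \) vanishes identically, then \( N \) is reducible.
\end{lemma}

\begin{proof}
We have \( R_\nu=0 \). After shrinking \( U \), either \( \lambda=0 \), or \( \lambda\ne0 \) and \( \mu_2=0 \). Take a frame \( f_1=e_1 \), \( f_2=e_2 \), \( f_3,\dots,f_6\in E \) that is parallel along \( \nu \). Denote the principal curvatures by \( \kappa_i \) and the entries of \( \cY \) by \( y_i \), for \( 1\leqslant i\leqslant6 \). Each \( y_i \) is affine in \( t \), and has a real zero if \( \kappa_i\ne0 \).

Put \( T_{ilm}=\ip{R(f_i,f_l)\nu}{f_m} \). This is skew in \( i,l \) and has zero cyclic sum. Differentiating \( R(\cdot,\nu)\nu=0 \) and using the second Bianchi identity, we get
\begin{equation}
\label{eq:T}
T_{ilm}'=\kappa_i(T_{mil}-T_{ilm})+\kappa_l(T_{lmi}-T_{ilm}).
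\end{equation}
Suppose that a component satisfies \( T'=-\theta T \), where \( \theta \) is a sum of principal curvatures, not all zero. Then \( T \) is a constant divided by a product of the \( y_i \). As it has no real poles, it must vanish. We use this to show that all components vanish.

First let \( \lambda\ne0 \), so that \( \kappa_i=\lambda \) for \( i\geqslant2 \). For \( i,l\geqslant2 \) and any \( m \), \eqref{eq:T} gives \( T_{ilm}'=-3\lambda T_{ilm} \), so these components vanish. Then, for \( i,m\geqslant2 \),
\[ T_{i1m}'=-(\lambda+2\kappa_1)T_{i1m},\qquad T_{i11}'=-(2\lambda+\kappa_1)T_{i11}, \]
and the others vanish too.

Next let \( \lambda=0 \). Then all \( B_a \) vanish, by \eqref{eq:B} and \eqref{eq:lambda}. So \( R(X,Y)\nu=0 \) by \eqref{eq:RXY}, and \( R(e_1,e_2)\nu=0 \) by \eqref{eq:g2curv} with \( v=\nu \). Also, \( R(X,e_j)\nu=(\nabla_XS)e_j-(\nabla_{e_j}S)X \) lies in \( L \). There remain the components \( T_{Xjl} \) with \( j,l\in\{1,2\} \), which are symmetric in \( j,l \). Equation \eqref{eq:g2curv} with \( v=X \) gives
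\[ R(e_1,I_1X)\nu+R(e_2,I_2X)\nu=0. \]
So they all vanish as soon as \( T_{Xjj}=0 \) for one \( j \) and all \( X \). Choose \( j \) with \( \kappa_j\ne0 \). Then \eqref{eq:T} reads \( T_{Xjj}'=-\kappa_jT_{Xjj} \), as required.

In both cases, \( \nu \) lies in the nullity distribution \( \mathcal N=\{v:R(v,\cdot)=0\} \). The second Bianchi identity now shows that \( y_iy_lR(f_i,f_l) \) is parallel along the normal geodesics. Evaluating at a zero of \( y_i \), we find that \( f_i\in\mathcal N \) whenever \( \kappa_i\ne0 \). Since \( \mathcal N \) is the common kernel of the derivations \( R(Z,Z')\in\mathfrak g_2 \), it is closed under the cross product. If \( \lambda\ne0 \), it has dimension at least six, so \( N \) is flat. If \( \lambda=0 \), it contains \( F \). Then either \( N \) is flat or \( \mathcal N=F \) on an open set. A nullity distribution of constant rank is totally geodesic, again by the second Bianchi identity. Together with \( B_a=0 \), this makes \( F \) parallel.
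\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:su2}]
By Lemma~\ref{lem:ranktwo} we may assume \( b_1=0 \). On some open subset, \( \lambda\mu_2 \) is either nowhere zero or identically zero, and Lemma~\ref{lem:rankone} or Lemma~\ref{lem:null} applies.
\end{proof}

\section{Uniqueness of the Bryant-Salamon metrics}
\label{sec:unique}

\subsection{The classification}

We can now combine the four cases of Table~\ref{table:cases}.

\begin{theorem}
\label{thm:main}
Let \( N \) be a connected, complete seven-manifold with a torsion-free \( \G_2 \)-structure and restricted holonomy \( \G_2 \). Suppose that a non-empty open subset of \( N \) is foliated by equidistant hypersurfaces, and that at each of its points the intrinsic torsion of the induced \( \SU(3) \)-structure satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] one of its components in \( W_1^- \), \( W_2^- \) and \( W_3 \) vanishes;
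\item[(ii)] its stabiliser in \( \SU(3) \) has dimension at least two.
\end{enumerate}
Then the universal cover of \( N \) is \( \Lambda^2_-S^4 \), \( \Lambda^2_-\pC^2 \) or the spinor bundle of \( S^3 \), with its Bryant-Salamon metric. Conversely, each of these three manifolds has such a foliation.
\end{theorem}

\begin{proof}
If \( h \), \( S_2 \) and \( S_3 \) were all non-zero at a point, then (ii) would hold on a neighbourhood. Lemma~\ref{lem:stab} and Proposition~\ref{prop:su2} would make \( N \) reducible. So the foliated set is the union of the three closed subsets on which \( h \), \( S_2 \) or \( S_3 \) vanishes, and one of them has interior points.

If \( h=0 \) on an open set, then \( S=0 \) there by \eqref{eq:riccati}. This is impossible, as \( \nu \) would be parallel. In the other two cases we apply Proposition~\ref{prop:coupled} or Proposition~\ref{prop:cocoupled}.

For the converse, take the tubes about the zero section. By \eqref{eq:BS}, their shape operator is scalar on the horizontal and on the vertical distribution. It is therefore fixed by \( \LU(2) \) if \( n=4 \), and by \( \SO(3) \) if \( n=3 \).
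\end{proof}

\begin{remark}
\label{rem:sharp}
The bound in (ii) is sharp. The complete metrics of \cite[Theorems B and D]{FHN}, which include that of \cite{BGGG}, have volume growth of order six and so are not covered by Bryant-Salamon metrics. They have cohomogeneity one under \( \SU(2)^2\times\LU(1) \). The principal isotropy group contains a circle, and this circle fixes the torsion of the orbits.
\end{remark}

\begin{remark}
Condition (i) on a single hypersurface is not enough, even if the hypersurface is compact. In the notation of \cite{FHN}, the principal orbits of these metrics have
\[ \sigma=\dot a\,(e_1\wedge e_1'+e_2\wedge e_2')+\dot b\,e_3\wedge e_3'. \]
For the locally conical metrics of \cite[Theorem D]{FHN}, the positive ratio \( \dot b/\dot a \) tends to zero both at the singular orbit and at infinity. At its maximum \( \sigma' \) is proportional to \( \sigma \), so that orbit is co-coupled.
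\end{remark}

\subsection{Invariant torsion}

Let \( \LH\subset\SU(3) \) be closed and connected. Following \cite{CM}, an \( \LH \)-structure has \emph{invariant intrinsic torsion} if its intrinsic torsion takes values in the subspace fixed by \( \LH \). The torsion is then given by a finite number of functions, and we call it \emph{constant} if they are. Under this stronger hypothesis the symmetry propagates from one hypersurface to its neighbours.

\begin{corollary}
\label{cor:invariant}
Suppose that \( \LH \) is neither trivial nor conjugate to the circle \( \{\diag(z,z^{-1},1)\} \). Let \( N \) be complete with restricted holonomy \( \G_2 \), and let \( M\subset N \) be a smooth hypersurface whose \( \SU(3) \)-structure reduces to an \( \LH \)-structure with invariant intrinsic torsion. If \( \LH=\SU(2) \), assume that this torsion is constant. Then the universal cover of \( N \) is a Bryant-Salamon manifold.

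For the two excluded groups the statement is false, even with constant torsion.
\end{corollary}

\begin{proof}
We may take \( M \) connected. Let \( \cA^l \) be the finite-dimensional space of \( l \)-forms on \( M \) whose components in adapted frames are constant and \( \LH \)-invariant. As the torsion is invariant, the exterior derivative of such a form is \( \LH \)-invariant at each point. We claim that
\begin{equation}
\label{eq:closed}
d\cA^2\subset\cA^3,\qquad d\cA^3\subset\cA^4.
\end{equation}
This is clear if the torsion is constant, which is assumed for \( \SU(2) \) and automatic for \( \SO(3) \) by \cite[Lemma 3.3]{CM}.

Any other admissible \( \LH \) contains a circle whose three weights on \( \bC^3 \) are non-zero. Then there are no invariant five-forms, and the invariant three-forms are spanned by \( \gamma \) and \( \hat\gamma \). For \( \alpha\in\cA^2 \), write \( d\alpha=x\gamma+y\hat\gamma \). Differentiating \( \alpha\wedge\gamma=0 \) gives \( y=0 \). Then \( dx\wedge\gamma=0 \), so \( x \) is constant. Differentiating \( \alpha\wedge\hat\gamma=0 \) gives \( \alpha\wedge d\hat\gamma=-x\gamma\wedge\hat\gamma \). The wedge product pairs invariant two-forms and four-forms non-degenerately, so \( d\hat\gamma\in\cA^4 \). This proves \eqref{eq:closed}.

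The map \( \gamma\mapsto\hat\gamma \) is equivariant, and so is the isomorphism \( \sigma\wedge{}\colon\Lambda^2\to\Lambda^4 \). By \eqref{eq:hitchin}, \eqref{eq:closed} and induction, all \( t \)-derivatives of \( \sigma_t \) and \( \gamma_t \) at \( t=0 \) lie in \( \cA^2 \) and \( \cA^3 \). These forms are analytic in \( t \), so \( \sigma_t\in\cA^2 \) and \( \gamma_t\in\cA^3 \) for all \( t \). Hence \( \LH \) preserves the \( \SU(3) \)-structure and the shape operator of each nearby hypersurface. For \( \SO(3) \) and \( \SU(2) \), condition (ii) of Theorem~\ref{thm:main} holds. For the other groups \( d\sigma_t \) lies in the span of \( \gamma_t \) and \( \hat\gamma_t \), so \( S_3=0 \) and condition (i) holds.

Finally, the principal orbits in Remark~\ref{rem:sharp} are locally homogeneous under \( \SU(2)^2\times\LU(1) \) with isotropy a circle. They therefore carry a circle structure with constant invariant torsion. By what we have just proved, that circle is conjugate to \( \{\diag(z,z^{-1},1)\} \). A local left-invariant \( \SU(3) \)-frame on the same orbits gives a counterexample for the trivial group.
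\end{proof}

\begin{remark}
For \( \LH=\SO(3) \), the proof shows that the family is co-coupled, whatever the holonomy of \( N \). If \( S\not\equiv0 \), Proposition~\ref{prop:cocoupled} leaves only flat space and the spinor bundle of \( S^3 \). If \( S\equiv0 \), then \( d\sigma=0 \), and the structure is flat by \cite[Proposition 3.8]{CM}. This recovers \cite[Theorem 4.11]{CM} in full.
\end{remark}

\begin{remark}
We do not know whether constancy can be dropped from Corollary~\ref{cor:invariant} when \( \LH=\SU(2) \). By Theorem~\ref{thm:main}, it is not needed if every hypersurface in an equidistant family has such a reduction.
\end{remark}

\end{document}
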